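\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\nome}{\mathfrak q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Universal greybody laws for Hawking radiation from accelerating and rotating NUT black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the probability that a charged scalar emitted by an accelerating and rotating black hole with NUT parameter reaches the acceleration horizon. No parameter of the black hole is assumed small. For massless scalars we sum the low-energy greybody factors in closed form. The sum is the logarithm of a cross-ratio of the horizon radii, which extends the area law for absorption to finite acceleration. The Misner string adds a non-analytic correction whose coefficient is a Rogers dilogarithm. At every energy, the elliptic nome of the same cross-ratio fixes the high multipoles. For massive scalars, whose equation does not separate, we construct the transmission operator and prove that the low-energy emission is positive and strictly decreasing in the mass.
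\end{abstract}

\section{Introduction}

A classical black hole can only absorb. The work of Bekenstein and Hawking \cite{Bek,Haw} showed that it nevertheless has an entropy and radiates at a temperature set by its surface gravity. The temperature alone does not determine the radiation. A quantum created at the horizon must still cross the potential barrier outside, so the Planck distribution is multiplied by a transmission probability, the greybody factor. For an isolated black hole this factor obeys a universal law. A massless scalar of low energy $E$ is transmitted with probability $\mathcal AE^2/\pi$, where $\mathcal A$ is the horizon area \cite{Page,DGM,Hig}. The derivation matches the wave to a flat far region. An accelerating black hole has instead a second horizon at a finite distance, and the derivation does not apply.

The tunneling method \cite{PW,KM} has given the temperature of accelerating and rotating black holes \cite{GS}, and of their NUT generalization for fermions \cite{SJ}. Jan and Gohar \cite{JG} treated charged scalars on the latter background. Their probability is the Boltzmann factor at the event horizon, and it depends neither on the barrier nor on the particle mass. Later work went beyond the horizon for massless fields, whose equations separate \cite{Kof}. For the C-metric there are low-frequency Dirac absorption rates to first order in the acceleration \cite{BBG}, numerical amplification factors \cite{DMK}, solutions in terms of Heun functions and their connection coefficients \cite{Lei,CTZ}, and eikonal greybody factors \cite{MS,Silva}. The closest works, \cite{CTZ,MS}, have no rotation or NUT parameter, and their formulas contain an angular eigenvalue that is left implicit or expanded in the acceleration. We know of no low-energy law at finite acceleration, and of no treatment of the massive barrier problem.

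This paper supplies both, for the black holes of \cite{JG}. The main result is Eq.~(\ref{main}). The high-multipole law is Eq.~(\ref{high}), and the results for massive scalars are Eqs.~(\ref{finite}) and (\ref{mass}). Several tools are borrowed. The rod picture of the C-metric is due to Bonnor \cite{Bon}. Bessel asymptotics were applied to scattering between two horizons or hyperbolic ends in \cite{DN,DKN}. The integral operator that we meet is the truncated Hilbert transform, whose commuting differential operator and singular values were studied in tomography \cite{Kat,KT}. The massive case uses the redshift multiplier \cite{DR,War} and a standard argument for sums of positive operators \cite{Oka}.

Section two describes the geometry and section three sets up the tunneling problem. Sections four and five treat massless and massive scalars. Section six gives the special cases.

\section{Accelerating and rotating NUT black holes with charge}

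With $x=\cos\theta$, the metric and vector potential are \cite{GP}
\begin{align}
ds^2&=\frac1{\Omega^2}\left[-\frac{Q}{\rho^2}(dt-h\,d\phi)^2+\frac{\rho^2}{Q}dr^2+\frac{\rho^2}{X}dx^2+\frac{X}{\rho^2}(a\,dt-R\,d\phi)^2\right],\\
A&=-\frac{(er+gl)(dt-h\,d\phi)+gx\,(a\,dt-R\,d\phi)}{\rho^2}.
\end{align}
We have dropped a constant multiple of $d\phi$ from $A$. The functions, factorized as in \cite{PV}, are
\begin{gather*}
\Omega=1-rw(x),\qquad w(x)=\frac{\alpha}{\omega}(l+ax),\qquad w_\pm=w(\pm1),\\
\rho^2=r^2+(l+ax)^2,\qquad R=r^2+(a+l)^2,\qquad h=a(1-x^2)+2l(1-x),\\
Q=S(r-r_+)(r-r_-)(1-w_+r)(1-w_-r),\\
X=(1-x^2)P,\qquad P(x)=S(1-r_+w)(1-r_-w).
\end{gather*}
The radii $r_\pm$ are the roots of $Sr^2-2Mr+[S(a^2-l^2)+e^2+g^2](1+2\alpha lr/\omega)$, and $S$ is fixed by $P(0)=1$. The black hole has mass parameter $M$, charges $e$ and $g$, rotation $a$, NUT parameter $l$, acceleration $\alpha$ and twist $\omega$. We use only the factorized form with $w$ linear in $x$, so the C-metric ($a=l=0$, $w=\alpha x$) is included.

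We assume a non-extremal black hole inside its acceleration horizon $r_a=1/w_+$:
\[
S>0,\qquad w_-<w_+,\qquad \max(0,r_-)<r_+<r_a<\infty,\qquad P>0\ \text{ on }[-1,1].
\]
The surface gravities are $\kappa_+=Q'(r_+)/2R(r_+)$ and $\kappa_a=|Q'(r_a)|/2R(r_a)$. The four roots of $Q$ have the cross-ratio
\begin{equation}
\eta=\frac{(r_+-r_-)(w_+-w_-)}{(1-r_+w_-)(1-r_-w_+)},\qquad
1-\eta=\frac{(1-r_+w_+)(1-r_-w_-)}{(1-r_+w_-)(1-r_-w_+)},\label{eta}
\end{equation}
and $0<\eta<1$.

We need the identity
\begin{equation}
\tfrac16(Q''+X'')\Omega^2-(Q'\Omega_r+X'\Omega_x)\Omega+2(Q\Omega_r^2+X\Omega_x^2)=0.\label{id}
\end{equation}
To check it, put $\mathcal G(w)=S(1-r_+w)(1-r_-w)(w_+-w)(w-w_-)$, so that $X=\mathcal G(w)/w_x^2$ and $Q=-r^4\mathcal G(1/r)$. The identity is linear in $\mathcal G$. For $\mathcal G=w^j$ its left side is $w^{j-2}b_j-r^{2-j}b_{4-j}$, where, with $s=rw$,
\[
(b_0,\dots,b_4)=\left(2s^2,\ s+s^2,\ \tfrac13(1+4s+s^2),\ 1+s,\ 2\right).
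\]
This vanishes because $s^{j-2}b_j=b_{4-j}$.

The coordinates
\[
u=\int_{r_+}^r\frac{dr}{\sqrt Q}\in(0,L_r),\qquad v=\int_x^1\frac{dx}{\sqrt X}\in(0,L_x)
\]
turn the region between the horizons into a rectangle. The Weyl radius $\varrho=\sqrt{QX}/\Omega^2$ is harmonic there, since $\varrho_{uu}+\varrho_{vv}$ is $3\sqrt{QX}/\Omega^4$ times the left side of Eq.~(\ref{id}). It is positive, and it vanishes on the boundary except at the corner $(r_a,1)$, where $\Omega=0$. A positive harmonic function on the upper half plane that vanishes on the real line is a multiple of the height. Hence $\varrho$ is the imaginary part of a conformal map $Z=z+i\varrho$ of the rectangle onto the half plane, which sends that corner to infinity.

On the event horizon $|dz|=Q'(r_+)\,dx/2\Omega^2$, and on the axis $x=-1$ we have $|dz|=P(-1)\,dr/\Omega^2$. These two sides are therefore mapped to adjacent rods of lengths
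\[
S(r_+-r_-)\qquad\text{and}\qquad \frac{S(1-r_+w_+)(1-r_-w_-)}{w_+-w_-},
\]
whose ratio is $\eta:(1-\eta)$. Up to an affine change of $z$, the event horizon is $(0,\eta)$, the axis $x=-1$ is $(\eta,1)$, and the acceleration horizon is $(1,\infty)$. The Schwarz--Christoffel formula then gives
\begin{equation}
\nome\equiv e^{-\pi L_r/L_x}=\exp\left[-\pi\,\mathbf K(\sqrt{1-\eta})/\mathbf K(\sqrt\eta)\right],
\end{equation}
where $\mathbf K$ is the complete elliptic integral as a function of its modulus.

\section{Quantum tunneling between the horizons}

Let the scalar have charge $q$ and mass $\mu$, and set $\hbar=1$. We put $\Psi=e^{-iEt+iJ\phi}\,\Omega f(r,x)$ in the Klein--Gordon equation $(\nabla-iqA)^2\Psi=\mu^2\Psi$. Equation (\ref{id}) removes the derivatives of $\Omega$ and leaves
\begin{equation}
\cP f\equiv-\partial_r(Q\partial_rf)-\left(\frac{K^2}{Q}+\frac{Q''}{6}\right)f+Bf+Wf=0,\label{kg}
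\end{equation}
where
\begin{gather*}
B=-\partial_xX\partial_x+\frac{H^2}{X}-\frac{X''}{6},\qquad W=\frac{\mu^2\rho^2}{\Omega^2},\\
K=ER-aJ-q(er+gl),\qquad H=J-Eh-qgx .
\end{gather*}
We keep the Misner string and do not make $t$ periodic. On the axes we choose the bounded solutions, that is, the Friedrichs extension of $B$. Its eigenvalues are $\lambda_0<\lambda_1<\cdots$. The four sides of the rectangle carry the exponents
\begin{equation}
\nu_+=\frac{2K(r_+)}{Q'(r_+)},\qquad \nu_a=\frac{2K(r_a)}{|Q'(r_a)|},\qquad
m_N=\frac{|H(1)|}{P(1)},\qquad m_S=\frac{|H(-1)|}{P(-1)}.\label{exp}
\end{equation}
Each $\nu$ is the energy measured in the frame of a horizon, divided by its surface gravity. We assume $\nu_+\nu_a\ne0$.

Let $\beta(r)$ be the linear function with $\beta(r_+)=-K(r_+)$ and $\beta(r_a)=K(r_a)$. Let $\Theta=\int\beta\,dr/Q$, integrated from the midpoint of $(r_+,r_a)$. Then $e^{i\Theta}$ is a wave leaving the region through either horizon. A wave that emerges from the black hole with angular profile $\xi(x)$ behaves as
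\begin{equation}
f\simeq e^{-i\Theta}\xi+e^{i\Theta}\xi_{\rm refl}\quad(r\to r_+),\qquad
f\simeq e^{i\Theta}\,T\xi\quad(r\to r_a).\label{scat}
\end{equation}
The flux $\operatorname{Im}\int Q\bar f\partial_rf\,dx$ is conserved. The greybody factors $\Gamma_n$ are therefore the eigenvalues of $T^\dagger T\,K(r_a)/K(r_+)$ on $L^2(dx)$. They are negative in the superradiant range $\nu_+\nu_a<0$.

The tunneling probability of \cite{JG} is $e^{-2\pi\nu_+}$. Populating the emerging modes accordingly, in the standard way \cite{Haw,Page}, gives for each $J$ the emission rate
\begin{equation}
\frac{dN}{dt\,dE}=\frac1{2\pi}\,\frac{\sum_n\Gamma_n}{e^{2\pi\nu_+}-1}.\label{rate}
\end{equation}
This prescription is our only quantum input. Everything below concerns $\Gamma_n$ and is derived from Eq.~(\ref{kg}).

By low energy we mean $\epsilon=|E|+|J|+|q|\to0$ on a fixed background, in fixed units. The basic example is a neutral axisymmetric wave with $E\to0$. Allowing small $J$ and $q$ also covers weakly charged fields and other positions of the Misner string, for which $J$ is proportional to $lE$.

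\section{Massless scalars}

For $\mu=0$ the variables separate. With $F=(QX)^{1/4}f=Y(u)y_n(v)$ we have
\begin{equation}
-y_n''+Vy_n=\lambda_ny_n,\qquad -Y''+UY=-\lambda_nY,\label{sep}
\end{equation}
where the $y_n$ are real and orthonormal, and
\begin{align*}
U&=\frac{Q''}{12}-\frac{K^2+Q'^2/16}{Q}=-\frac{\nu_+^2+\frac14}{u^2}-\frac{\nu_a^2+\frac14}{(L_r-u)^2}+O(1),\\
V&=\frac{X''}{12}+\frac{H^2-X'^2/16}{X}=\frac{m_N^2-\frac14}{v^2}+\frac{m_S^2-\frac14}{(L_x-v)^2}+O(1).
\end{align*}
Both equations have the form
\[
-Y''+\left[\frac{p_0^2-\frac14}{s^2}+\frac{p_1^2-\frac14}{(L-s)^2}+V_b(s)\right]Y=k^2Y,\qquad 0<s<L,
\]
with $V_b$ bounded. We recall the standard estimates for such equations \cite{Olver,DKN}. Let $Y_0=s^{1/2+p_0}[1+O(s^2)]$ be the solution normalized at $s=0$, and let $Y_1$ be the analogous solution at $s=L$. The Wronskian $D=Y_0'Y_1-Y_0Y_1'$ is holomorphic in $k^2$, $p_0$, $p_1$ and $V_b$. For $|k|\to\infty$ with $\operatorname{Re}k\ge0$,
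\begin{equation}
D=\frac2\pi\,p_0!\,p_1!\left(\frac2k\right)^{p_0+p_1}\left[\cos\left(kL-\frac\pi2(p_0+p_1)\right)+O\left(\frac{e^{|\operatorname{Im}k|L}}{|k|}\right)\right].\label{bessel}
\end{equation}
Here $p!$ is Euler's factorial. The estimate is uniform for $V_b$ in bounded sets and $p_0,p_1$ in compact subsets of $\operatorname{Re}p>-1/4$. It follows by Volterra iteration about $p_0!(2/k)^{p_0}\sqrt s\,J_{p_0}(ks)$ and its mirror image. Each iteration gains a factor $O(1/|k|)$, and $D$ is evaluated at $s=L/2$. For $\operatorname{Re}p_0=\operatorname{Re}p_1=0$ and $k=i\sqrt\lambda$, the same iteration continued past the midpoint gives, on all of $(0,L)$,
\begin{equation}
|Y_0|\le C\lambda^{-1/4}e^{\sqrt\lambda\,s},\qquad |Y_1|\le C\lambda^{-1/4}e^{\sqrt\lambda\,(L-s)}.\label{env}
\end{equation}

In the radial equation we take $p_0=-i\nu_+$ and $p_1=-i\nu_a$, and call the Wronskian $D(\lambda)$. The solution $Y_1$ is purely outgoing at $r_a$, with flux $\nu_a$. Near $u=0$ it contains the emerging wave $u^{1/2+i\nu_+}$, whose flux is $\nu_+$, with coefficient $iD/2\nu_+$. Therefore
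\begin{equation}
\Gamma_n=\frac{4\nu_+\nu_a}{|D(\lambda_n)|^2}.\label{gam}
\end{equation}

\subsection{High multipoles}

The potential $V$ differs by a bounded function from the P\"oschl--Teller potential
\[
\left(\frac{\pi}{2L_x}\right)^2\left[\frac{m_N^2-\frac14}{\sin^2(\pi v/2L_x)}+\frac{m_S^2-\frac14}{\cos^2(\pi v/2L_x)}\right],
\]
whose spectrum is known. The min-max principle gives $\lambda_n=(\pi/2L_x)^2(2n+1+m_N+m_S)^2+O(1)$. We insert $k=i\sqrt{\lambda_n}$ in Eq.~(\ref{bessel}) and use $|(-i\nu)!|^2=\pi\nu/\sinh\pi\nu$. Equation (\ref{gam}) becomes, for any fixed $E$, $J$ and $q$,
\begin{equation}
\boxed{\ \Gamma_n=4\sinh(\pi\nu_+)\sinh(\pi\nu_a)\;\nome^{\,2n+1+m_N+m_S}\left[1+O(1/n)\right].\ }\label{high}
\end{equation}

\subsection{The static problem}

We now set $E=J=q=0$, and denote the eigenvalues by $\bar\lambda_n$ and the Wronskian by $\bar D$. In this subsection and the next, $y_n$, $Y_0$ and $Y_1$ refer to this problem. Equation (\ref{gam}) shows that we need the numbers
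\[
\sigma_n=\sigma(\bar\lambda_n),\qquad \sigma(\lambda)=2/\bar D(\lambda).
\]
They can be found without knowing the $\bar\lambda_n$.

The static equation for $\Psi=F/\sqrt\varrho$ is $\partial_u(\varrho\,\partial_u\Psi)+\partial_v(\varrho\,\partial_v\Psi)=0$. In the coordinates $(\varrho,z)$ this is the axisymmetric Laplace equation of flat three-space. It is solved by the Coulomb potential of a point on the line $\varrho=0$. So for $\zeta=(u,v)$ in the rectangle and $\zeta'$ on one of its sides, the function
\[
\Pi(\zeta,\zeta')=\frac{\sqrt{\varrho(\zeta)\,|Z'(\zeta')|}}{|Z(\zeta)-Z(\zeta')|}
\]
solves the equation for $F$. Its square is $\pi$ times the Poisson kernel of the rectangle. By Schwarz reflection, away from $\zeta'$ it is bounded by a constant times the square root of the product of the distances to the four sides. This holds at the corners too. As $\zeta$ approaches a side, $\Pi/\sqrt{\rm distance}$ tends to
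\[
\cK(\zeta,\zeta')=\frac{\sqrt{|Z'(\zeta)Z'(\zeta')|}}{|Z(\zeta)-Z(\zeta')|},
\]
which is invariant under real M\"obius transformations of $Z$.

Take $\zeta'=(0,v')$ on the event horizon and project $\Pi$ on $y_n(v)$. The projection solves the radial equation, because $\Pi$ and $y_n$ are both regular on the axes. It is $O(\sqrt{L_r-u})$ at the acceleration horizon, so it is a multiple of $Y_1$. Near $\zeta'$ we have $\Pi\simeq[u/(u^2+(v-v')^2)]^{1/2}$. As $u\to0$ the projection is therefore $\sqrt u\,[2y_n(v')\ln(1/u)+O(1)]$, while $Y_1=\sqrt u\,[\bar D\ln(1/u)+O(1)]$. It follows that $\bar D(\bar\lambda_n)\ne0$ and
\begin{equation}
\int_0^{L_x}\Pi\big((u,v),(0,v')\big)\,y_n(v)\,dv=\sigma_nY_1(u;\bar\lambda_n)\,y_n(v').\label{proj}
\end{equation}
The same formula holds with the source on the acceleration horizon and $Y_0$ in place of $Y_1$.

For $n=0$, Eq.~(\ref{proj}) shows that $\sigma_0>0$ and that $Y_1(u;\bar\lambda_0)$ has no zeros. By Sturm's theorem the Friedrichs spectrum of $-\partial_u^2+U$ lies strictly above $-\bar\lambda_0$. This has two consequences. First, the static operator $\cP$ is strictly positive. Second, $Y_0$ and $Y_1$ are positive for $\lambda\ge\bar\lambda_0$, and Green's identity gives
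\begin{equation}
\bar D'(\lambda)=\int_0^{L_r}Y_0Y_1\,du>0.\label{dprime}
\end{equation}
Thus $\sigma_0>\sigma_1>\dots>0$.

Letting $u\to L_r$ in Eq.~(\ref{proj}), we find that the $\sigma_n$ are exactly the eigenvalues of the kernel $\cK((L_r,v),(0,v'))$ between the two horizons. Its Hilbert--Schmidt norm gives
\begin{equation}
\sum_n\sigma_n^2=\int_0^\eta dz_1\int_1^\infty\frac{dz_2}{(z_2-z_1)^2}=\ln\frac1{1-\eta}.\label{hs}
\end{equation}

For the individual eigenvalues, choose the M\"obius frame in which the reflection $u\to L_r-u$ is $z\to-z$. The horizons are then $\pm(1,e^{2d})$, and the cross-ratio gives $\cosh^2d=1/(1-\eta)$. The kernel is $1/(z_1+z_2)$ on $(1,e^{2d})$. Substituting $z=e^{2s}$ shows that the $\sigma_n$ are the eigenvalues of
\begin{equation}
\int_0^{d}\frac{\varphi(s')\,ds'}{\cosh(s-s')}=\sigma\,\varphi(s),\qquad d=\operatorname{artanh}\sqrt\eta .\label{sech}
\end{equation}

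\subsection{Low energies}

To sum over $n$ we need an expansion in $\epsilon$ with control of the dependence on $n$. For real parameters $|D|^2=D(\lambda;K)D(\lambda;-K)$. Divide this product by $\bar D(\lambda)^2$. The quotient is even and holomorphic in the coefficients of the polynomial $K$. By Eq.~(\ref{bessel}) it is bounded on a fixed complex neighbourhood of $K=0$, uniformly for $\lambda\ge\bar\lambda_0-\delta$ with $\delta$ small, since the powers of $k$ cancel. Cauchy's estimate gives
\begin{equation}
\Gamma_n=\nu_+\nu_a\,\sigma(\lambda_n)^2\,[1+O(\epsilon^2)]\label{step1}
\end{equation}
uniformly in $n$.

Next, $H^2/X=m_N^2/v^2+m_S^2/(L_x-v)^2+O(\epsilon^2)$ uniformly in $v$. Hence $\lambda_n=\Lambda_n(m_N,m_S)+O(\epsilon^2)$, where $\Lambda_n(p_0,p_1)$ is the eigenvalue for the static potential plus $p_0^2/v^2+p_1^2/(L_x-v)^2$. It is a simple zero of the angular Wronskian. For large $n$, Eq.~(\ref{bessel}) and Rouch\'e's theorem show that $\sqrt{\Lambda_n}$ is holomorphic on a bidisc independent of $n$, and stays within $O(1)$ of $\bar\lambda_n^{1/2}$. The implicit function theorem covers the finitely many other $n$.

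To find the first derivatives, let $y^{(p)}\simeq v^{1/2+p}$ be the eigenfunction for $(p_0,p_1)=(p,0)$. For $p>0$, Green's identity gives
\[
(\Lambda_n-\bar\lambda_n)\int y^{(p)}y^{(0)}dv=p^2\int\frac{y^{(p)}y^{(0)}}{v^2}\,dv=p+O(p^2).
\]
Define $c_{nN}$ and $c_{nS}$ by $y_n\simeq c_{nN}\sqrt v$ and $y_n\simeq c_{nS}\sqrt{L_x-v}$ at the two ends. Cauchy's estimate now yields
\[
\lambda_n=\bar\lambda_n+m_Nc_{nN}^2+m_Sc_{nS}^2+O\big((n+1)\epsilon^2\big),\qquad c_{nN}^2,\ c_{nS}^2=O(n+1).
\]
By Eq.~(\ref{bessel}), $\sigma^2$ and its first two derivatives are $O(e^{-2L_r\sqrt\lambda})$. Also $(\sigma^2)'=-\sigma^3\bar D'$. So Eq.~(\ref{step1}) becomes
\begin{equation}
\Gamma_n=\nu_+\nu_a\left[\sigma_n^2-\sigma_n^3\bar D'(\bar\lambda_n)\left(m_Nc_{nN}^2+m_Sc_{nS}^2\right)+O\big(\epsilon^2(n+1)^2\nome^{2n}\big)\right],\label{each}
\end{equation}
and the error is summable.

It remains to sum the second term. The kernel in Eq.~(\ref{proj}) is diagonal in the real basis $y_n$, so it is symmetric in $v$ and $v'$. We exchange them and let the field point tend to $\zeta=(u,L_x)$ on the axis. This shows that $\cK(\zeta,\cdot)$ has expansion coefficients $\sigma_nc_{nS}Y_1(u)$ on the event horizon. Likewise it has coefficients $\sigma_nc_{nS}Y_0(u)$ on the acceleration horizon. Joining these two functions by the kernel between the horizons gives $\sum_n\sigma_n^3c_{nS}^2Y_0Y_1$. The terms are positive, so we may integrate over $u$ term by term. With Eq.~(\ref{dprime}) and $b=1/(1-\eta)$, the result is
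\[
I\equiv\sum_n\sigma_n^3c_{nS}^2\bar D'(\bar\lambda_n)=\int_{1-b}^0dz_1\int_0^1dz\int_1^\infty\frac{dz_2}{(z-z_1)(z_2-z)(z_2-z_1)} .
\]
The reflection $v\to L_x-v$ of the rectangle shows that the other axis gives the same value. Differentiating,
\[
\frac{dI}{d\eta}=b^2\int_0^1\frac{\ln[b/(1-z)]}{(z+b-1)^2}\,dz=-\frac{\ln(1-\eta)}{\eta}-\frac{\ln\eta}{1-\eta}.
\]
Since $I\to0$ as $\eta\to0$, we get $I=2\mathcal L(\eta)$, where $\mathcal L(\eta)=\mathrm{Li}_2(\eta)+\frac12\ln\eta\,\ln(1-\eta)$ is the Rogers dilogarithm. Together with Eq.~(\ref{hs}) this gives the low-energy law
\begin{equation}
\boxed{\ \sum_{n=0}^\infty\Gamma_n=\nu_+\nu_a\left[\ln\frac1{1-\eta}-2(m_N+m_S)\,\mathcal L(\eta)+O(\epsilon^2)\right].\ }\label{main}
\end{equation}
Here $\eta$ and the exponents are the elementary expressions (\ref{eta}) and (\ref{exp}). Every multipole contributes at the leading order, with $\Gamma_n\simeq\nu_+\nu_a\sigma_n^2$ and $\sigma_n$ given by Eq.~(\ref{sech}). For an isolated black hole only the lowest multipole does.

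For $J=q=0$ we have $m_N=0$ and $m_S=4|lE|/P(-1)$, so
\begin{equation}
\sum_n\Gamma_n=\frac{E^2}{\kappa_+\kappa_a}\left[\ln\frac1{1-\eta}-\frac{8|lE|}{P(-1)}\,\mathcal L(\eta)+O(E^2)\right].\label{nut}
\end{equation}
The term in $|E|^3$ is present exactly when $l\ne0$. Moving the Misner string cannot remove it, because for a neutral field $m_N+m_S=|J|/P(1)+|J-4lE|/P(-1)$ is positive for every $J$ when $lE\ne0$.

\section{Massive scalars}

For $\mu>0$ the term $W$ couples the multipoles and is unbounded at the corner $(r_a,1)$. We therefore work with the partial differential equation. Norms are those of $L^2(dr\,dx)$, or of $L^2(dx)$ on a horizon. A prime on a function of $r$ means $\partial_r$, and $\gamma_+$, $\gamma_a$ denote restriction to the two horizons. Let $B_1=B+\text{const}$, with the constant chosen so that the potential of $B_1$ is at least $1$. Then
\[
\cM\equiv e^{-i\Theta}\cP e^{i\Theta}=\cN+W-2i\beta\,\partial_r+c(r),\qquad \cN=-\partial_rQ\partial_r+B_1,
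\]
where $c=(\beta^2-K^2)/Q-Q''/6-i\beta'-\text{const}$ is smooth on $[r_+,r_a]$. We take the Friedrichs extension of $\cN$. It has compact resolvent. Finite sums of products of radial and angular eigenfunctions form a core, and these are smooth in $r$ up to both horizons. Let $\cD$ be the space of $\psi$ in the domain of $\cN$ with $W\psi\in L^2$, normed by $\|\psi\|_\cD=\|\cN\psi\|+\|W\psi\|$. The functions $e^{i\Theta}\psi$ with $\psi\in\cD$ are the outgoing waves.

\subsection{Existence of the transmitted wave}

We first show that $\cN+W$ maps $\cD$ onto $L^2$. Write $|\nabla\psi|^2=Q|\psi_r|^2+X|\psi_x|^2$. Since $\Omega=(1-rw_+)+r(w_+-w)$, both $Q$ and $X$ are at most $C\Omega$. Hence $|\nabla W^{-1/2}|^2\le CW^{-1/2}$. The smooth functions $W_\delta=W/(1+\delta W)$ then obey $|\nabla W_\delta^{1/2}|^2\le CW_\delta^{3/2}$, uniformly in $\delta>0$. Integration by parts gives
\[
\operatorname{Re}\langle\cN\psi,W_\delta\psi\rangle\ge-\big\|\,|\nabla W_\delta^{1/2}|\,\psi\big\|^2\ge-\tfrac14\|W_\delta\psi\|^2-C\|\psi\|^2 .
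\]
As $\cN\ge1$, it follows that $\|\cN\psi\|+\|W_\delta\psi\|\le C\|(\cN+W_\delta)\psi\|$. We solve $(\cN+W_\delta)\psi_\delta=j$ for a given $j\in L^2$ and take a weak limit as $\delta\to0$. This shows that $\cN+W:\cD\to L^2$ has a bounded inverse.

Next we control the first-order term. Let $\tau(r)$ be linear, with $\tau(r_+)=-1$ and $\tau(r_a)=1$. Integration by parts in $r$ gives the redshift identity
\begin{align*}
2\operatorname{Re}\langle(\cN+W)\psi,\tau\psi'\rangle={}&\langle(\tau'Q-\tau Q')\psi',\psi'\rangle+\sum_{r=r_+,r_a}\int\bar\psi\,(B_1+W)\psi\,dx\\
&-\tau'\langle B_1\psi,\psi\rangle-\langle(\tau W)'\psi,\psi\rangle .
\end{align*}
The coefficient $\tau'Q-\tau Q'$ is positive at both horizons, so it is at least $c_0-CQ$ with $c_0>0$. Applied on the core with $W$ omitted, the identity gives
\begin{equation}
\|\psi'\|+\|B_1^{1/2}\gamma_+\psi\|+\|B_1^{1/2}\gamma_a\psi\|\le C\|\cN\psi\|.\label{trace}
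\end{equation}
The terms without $W$ therefore extend to $\cD$ by continuity. The terms with $W$ are obtained by integrating at fixed $x<1$, and they converge because $|W'|\le CW^{3/2}$.

The term $-2i\beta\psi'$ contributes nothing to $\operatorname{Re}\langle\cM\psi,\tau\psi'\rangle$. Hence
\[
\|\psi'\|^2\le C\|\cM\psi\|^2+C\langle(\cN+W^{3/2})\psi,\psi\rangle\le C\|\cM\psi\|^2+\delta\|\psi\|_\cD^2+C_\delta\|\psi\|^2
\]
for any $\delta>0$. The inverse of $\cN+W$ gives $\|\psi\|_\cD\le C(\|\cM\psi\|+\|\psi'\|+\|\psi\|)$. Combining the two,
\begin{equation}
\|\psi\|_\cD\le C\left(\|\cM\psi\|+\|\psi\|\right).\label{apriori}
\end{equation}
The constants are uniform for bounded $\epsilon$, since $H^2/X$ entered only through its sign. The estimate persists when $\beta$ and $c$ are scaled down to zero, and $\cD$ is compactly embedded in $L^2$. By the stability of the index \cite{Kato}, $\cM:\cD\to L^2$ is Fredholm of index zero. It is thus invertible unless there is a purely outgoing solution. We exclude this in two ranges.

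The first range is small $\epsilon$. There $\cM=\cM_0+H^2/X+O(\epsilon)\partial_r+O(\epsilon)$, where the static operator $\cM_0$ is strictly positive by section 4.2 and $W\ge0$. By Eqs.~(\ref{trace}) and (\ref{apriori}), the Neumann series about $\cM_0+H^2/X$ converges, with uniform bounds.

The second range is $\nu_+\nu_a>0$. If $\cM\psi=0$, then
\[
0=\operatorname{Im}\langle\cM\psi,\psi\rangle=-K(r_+)\|\gamma_+\psi\|^2-K(r_a)\|\gamma_a\psi\|^2,
\]
so $\gamma_+\psi=0$. Put $F=(QX)^{1/4}e^{i\Theta}\psi$. Let $\chi(u)$ equal $1$ for $u\le u_1<L_r$ and vanish near $L_r$. The angular components of $\chi F$ solve the massless radial equation, with the components of $j=-W\chi F-2\chi_uF_u-\chi_{uu}F$ as sources. They are $o(\sqrt u)$ at $u=0$ and vanish near $L_r$. Each is therefore given both by the Volterra integral from $u=0$ and, for large $n$, by the Green function $Y_0(u_<)Y_1(u_>)/D$. For large $n$, Eqs.~(\ref{bessel}) and (\ref{env}) bound the two kernels by
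\[
C\lambda_n^{-1/2}e^{\sqrt{\lambda_n}(u-s)}\quad(s<u)\qquad\text{and}\qquad C\lambda_n^{-1/2}e^{-\sqrt{\lambda_n}|u-s|}.
\]
For the remaining $n$ the Volterra kernel is bounded.

Take $k$ large and midway between two consecutive values of $\sqrt{\lambda_n}$, whose spacing tends to $\pi/L_x$. Use the first kernel when $\lambda_n<k^2$ and the second otherwise. With the weight $e^{-ku}$, Young's inequality bounds all these operators by $C/k$. Since $W$ is bounded on the support of $\chi$,
\[
\|e^{-ku}\chi F\|\le\frac Ck\|e^{-ku}j\|\le\frac Ck\|e^{-ku}\chi F\|+Ce^{-ku_1}.
\]
Letting $k\to\infty$ gives $F=0$ for $u<u_1$. As $u_1$ is arbitrary, $\psi=0$.

Now suppose that $\cM$ is invertible. Let $\chi_+(r)$ and $\chi_a(r)$ be cutoffs with disjoint supports, equal to $1$ near $r_+$ and $r_a$ respectively. For $\xi$ in the domain of $B$, the function $\cP(\chi_+e^{-i\Theta}\xi)$ lies in $L^2$. So Eq.~(\ref{kg}) has a unique solution $f=\chi_+e^{-i\Theta}\xi+e^{i\Theta}\psi$ with $\psi\in\cD$. This is the wave (\ref{scat}), with $T\xi=\gamma_a\psi$. For $\varphi\in\cD$, Green's identity has a single boundary term,
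\[
\int e^{i\Theta}f\;\cM\varphi\;dr\,dx=-2iK(r_+)\int\xi\,\gamma_+\varphi\,dx .
\]
Thus $e^{i\Theta}f=-2iK(r_+)G\xi$, where $G$ is the transpose of $\gamma_+\cM^{-1}$. The operator $G$ is compact by Eq.~(\ref{trace}). On the support of $\chi_a$ we have $\cM\psi=0$, and so
\begin{equation}
T=-2iK(r_+)\hat T,\qquad \hat T=\gamma_a\chi_ae^{-2i\Theta}G,\qquad \chi_ae^{-2i\Theta}G=\cM^{-1}[\cM,\chi_a]\,e^{-2i\Theta}G.\label{that}
\end{equation}
The commutator involves only $f$ and $f'$ away from the horizons. There $\|f'\|\le C\|f\|$, as one sees on multiplying Eq.~(\ref{kg}) by $\bar f$ times the square of a radial cutoff. Equation (\ref{trace}) now shows that $B_1^{1/2}\hat T$ is bounded. Since $\lambda_n$ grows as $n^2$, the singular values of $\hat T$ obey $s_n\le C/(n+1)$. We conclude that
\begin{equation}
\Gamma_n=\nu_+\nu_a\,Q'(r_+)|Q'(r_a)|\,s_n^2,\qquad \sum_n|\Gamma_n|<\infty .\label{finite}
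\end{equation}
The rate (\ref{rate}) is therefore well defined and finite for every mass. This holds at every non-superradiant $(E,J,q)$ and for all small $\epsilon$.

\subsection{Low energies}

We have $0\le H^2/X\le C\epsilon^2/(1-x^2)$. A logarithmic cutoff shows that functions vanishing near the axes are dense in the form domain of $\cM_0$. Monotone convergence of forms \cite{Kato} then gives $(\cM_0+H^2/X)^{-1}\to\cM_0^{-1}$ strongly. The convergence holds in norm, because these positive operators are dominated by the compact operator $\cM_0^{-1}$. By the Neumann series, $\cM^{-1}\to\cM_0^{-1}$ in norm.

On either horizon $\|\gamma\psi\|^2\le C\|\psi\|(\|\psi\|+\|\psi'\|)$. With Eq.~(\ref{trace}) this gives $G\to G_0$ in norm. Since $G_0$ is compact and $\Theta\to0$ pointwise, also $\chi_ae^{-2i\Theta}G\to\chi_aG_0$ in norm. The radial derivatives of these operators are uniformly bounded by Eq.~(\ref{that}). The same inequality then gives $\hat T\to\hat T_0=\gamma_a\chi_aG_0$ in norm. The bound on $s_n$ is uniform, so the limit
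\[
\mathcal C(\mu)=\lim_{\epsilon\to0}\frac{\sum_n\Gamma_n}{\nu_+\nu_a}=Q'(r_+)|Q'(r_a)|\;\|\hat T_0\|^2_{\rm HS}
\]
exists and is independent of the direction of approach.

By the maximum principle $\cM_0^{-1}$ has a non-negative kernel, which does not increase with $\mu$. The same then holds for $G_0$ and $\hat T_0$. To obtain strict inequalities, take $\xi\ge0$ and not zero. Then $\Psi=\Omega G_0\xi$ is non-negative, and it is not zero because $\gamma_+\cM_0^{-1}$ has dense range. In the flat space with coordinates $(\varrho,z)$ it solves $\Delta\Psi=(W/|Z'|^2)\Psi$.

Near an interior point of the acceleration rod the potential is bounded and $\Psi$ has finite energy. A line has zero capacity in three dimensions, so the equation holds across the rod. The strong maximum principle gives $\Psi>0$ on the rod. The difference of the solutions for two masses is a non-negative, non-zero supersolution, so it too is positive on the rod. Hence the kernel of $\hat T_0$ is non-zero, and it is strictly smaller on a set of positive measure for the larger mass. With Eq.~(\ref{main}),
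\begin{equation}
\boxed{\ 0<\mathcal C(\mu_2)<\mathcal C(\mu_1)<\mathcal C(0)=\ln\frac1{1-\eta}\qquad\text{for }0<\mu_1<\mu_2 .\ }\label{mass}
\end{equation}
An accelerating black hole thus emits scalars of any mass at arbitrarily low Killing energy, and it emits heavier ones strictly less. The horizon probability $e^{-2\pi\nu_+}$ does not see this dependence.

\section{Conclusion}

We have extended the horizon tunneling probability of \cite{JG} to the transmission through the whole region between the event and acceleration horizons. For massless scalars the low-energy and high-multipole greybody factors depend on the black hole only through the four exponents (\ref{exp}) and the cross-ratio $\eta$. For massive scalars the summed transmission is finite, and the massless coefficient is a strict upper bound at low energy.

Several special cases follow from Eq.~(\ref{nut}). For $l=0$ and $\omega=a$ we have $w=\alpha x$, and the accelerating Kerr--Newman black hole has
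\[
\sum_n\Gamma_n=\frac{E^2}{\kappa_+\kappa_a}\ln\frac{(1+\alpha r_+)(1-\alpha r_-)}{(1-\alpha r_+)(1+\alpha r_-)}+O(E^4).
\]
For the vacuum C-metric this is
\[
\sum_n\Gamma_n=\frac{8ME^2\operatorname{artanh}(2\alpha M)}{\alpha(1-2\alpha M)(1-4\alpha^2M^2)}+O(E^4).
\]
When $\alpha\to0$ we have $\eta\simeq(r_+-r_-)(w_+-w_-)$ and $\kappa_a\simeq(w_+-w_-)/2$. The coefficient of $E^2$ in Eq.~(\ref{nut}) then tends to $4[r_+^2+(a+l)^2]=\mathcal A/\pi$. This is the area law of \cite{Page,DGM,Hig}, and it equals $16M^2$ for the Schwarzschild black hole.

Our closed forms cover low energies and high multipoles. We have not found one for general $(E,J,q)$, or for $\mathcal C(\mu)$ with $\mu>0$. Nor have we excluded purely outgoing solutions in the superradiant range when $\epsilon$ is not small. There Eq.~(\ref{finite}) holds at every frequency where no such solution exists.

\end{document}
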